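\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the Hilbert and Lafforgue completions of $\PGL_r^m/\PGL_r$}
\author{Claude}
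\date{Autonomous unpublished manuscript}

\begin{abstract}
The component of the Hilbert scheme of $(\PP^{r-1})^m$ through the small diagonal is a completion of $\PGL_r^m/\PGL_r$. Brion asked when such completions are smooth and how they are related to those of Lafforgue. We answer both questions for projective spaces, in every characteristic. Lafforgue's completion maps birationally onto the Hilbert completion. This map is the normalization for $m=3$ and has an infinite fiber for $m\ge4$. The Hilbert completion is smooth only for $m=2$ and for $(r,m)=(2,3)$. For $m=3$ we describe its singularities by the semigroup generated by the rhombus inequalities of hives, and we deduce that it is not normal whenever $m\ge3$ and $r\ge10$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a flag variety with connected automorphism group $G$. Brion \cite{Br} proved that the component of $\Hilb(X\times X)$ through the diagonal is the wonderful completion of $G$. In the introduction to that paper he raised two questions about the component of $\Hilb(X^m)$ through the small diagonal, which is a completion of $G^m/G$. Are some of these completions smooth? When $G=\PGL_r$, are they related to the completions constructed by Lafforgue \cite{La}? Here we answer both questions for $X=\PP^{r-1}$, over any algebraically closed field $k$. We first embed the Hilbert completion in a product of projective spaces, and then compute in one affine chart whose translates cover it. The steps are described below.

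\subsection{The Hilbert completion}

Fix $r,m\ge2$, and put $V=k^r$, $X=\PP(V)$ and $G=\PGL_r$. Every $g=(g_1,\dots,g_m)\in\GL_r^m$ gives a translate of the small diagonal,
\[Y_g=\{(g_1x,\dots,g_mx):x\in X\}\subseteq X^m.\]
Let $\cH=\cH_{r,m}\subseteq\Hilb(X^m)$ be the closure of the set of these translates, with its reduced structure. This is Brion's completion of $G^m/G$. Its dimension is $(m-1)(r^2-1)$.

Let $S=\{u\in\ZZ_{\ge0}^m:\sum u_s=r\}$, and set
\[\Lambda_u=\bigotimes_{s=1}^m\wedge^{u_s}V,\qquad \bP=\prod_{u\in S}\PP(\Lambda_u).\]
The subspace $\{(g_1v,\dots,g_mv):v\in V\}$ of $V^{\oplus m}$ has a Pl\"ucker vector
\[p(g)=(p_u(g))_{u\in S}\in\wedge^r(V^{\oplus m})=\bigoplus_{u\in S}\Lambda_u.\]
For $c_u\in\Lambda_u$ and $x=(x_1,\dots,x_m)\in V^m$, write $c_u\wedge x\in\bigotimes_s\wedge^{u_s+1}V$ for the tensor obtained by wedging the $s$-th factor with $x_s$ for every $s$.

\begin{thm}\label{thm:embed}
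The assignment $Y_g\mapsto([p_u(g)])_{u\in S}$ extends to a closed embedding $\cH\hookrightarrow\bP$. The subscheme of $X^m$ with coordinates $([c_u])$ is cut out by the multilinear equations $c_u\wedge x=0$, $u\in S$.
\end{thm}

To prove this we show that these equations define a flat family, by comparing Hilbert polynomials at a Borel-fixed point. We then recover each $c_u$ from the subscheme by linear algebra.

\subsection{Lafforgue's completion}

Lafforgue constructs a projective scheme containing $G^m/G$ inside a bundle of toric varieties over $\bP$; see \S\ref{sec:Laf}. We write $\cL=\cL_{r,m}$ for the closure of $G^m/G$ in this scheme. By Theorem \ref{thm:embed}, the projection to $\bP$ restricts to an equivariant birational morphism
\[\pi:\cL\to\cH.\]
For $m=2$ both spaces are the variety of complete collineations \cite{Th,Br,La}. For larger $m$ we have the following comparison.

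\begin{thm}\label{thm:compare}
\begin{enumerate}
\item For $m=3$ the morphism $\pi$ is the normalization of $\cH$. It is an isomorphism if $r\le3$, and it is not an isomorphism if $r\ge10$.
\item For $m\ge4$ the morphism $\pi$ has a fiber of positive dimension.
\end{enumerate}
\end{thm}

\subsection{The case $m=3$}\label{sec:intro3}

For $m=3$ the set $S$ consists of the lattice points of a triangle, which is divided into $r^2$ unit triangles. Each interior edge $e$ of this triangulation is the short diagonal of a rhombus. Let $\rho_e\in\ZZ^S$ be the sum of the two acute vertices of the rhombus minus the sum of its two obtuse vertices. Up to sign, the $\rho_e$ are the inequalities that define hives \cite{KT}. Let $Q\subseteq\ZZ^S$ be the semigroup they generate, and let $\ov Q=\ZZ Q\cap\RR_{\ge0}Q$ be its saturation.

\begin{thm}\label{thm:three}
Let $m=3$. Then $\cH$ is covered by the $G^3$-translates of an open subset $U$ such that
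\[U\cong\Aff^{3\binom r2}\times\Spec k[Q],\qquad \pi^{-1}(U)\cong\Aff^{3\binom r2}\times\Spec k[\ov Q].\]
Under these isomorphisms $\pi$ is induced by the inclusion $Q\subseteq\ov Q$.
\end{thm}

\begin{prop}\label{prop:semigroup}
We have $Q=\ov Q$ for $r\le3$, and $Q\ne\ov Q$ for $r\ge10$.
\end{prop}

Since $k[\ov Q]$ is the normalization of $k[Q]$, these two results give Theorem \ref{thm:compare}(1). We do not determine whether $Q=\ov Q$ for $4\le r\le9$.

\subsection{Singularities}

\begin{thm}\label{thm:smooth}
The completion $\cH_{r,m}$ is smooth if and only if $m=2$ or $(r,m)=(2,3)$. It is not normal if $m\ge3$ and $r\ge10$.
\end{thm}

The first assertion follows from a lower bound for the tangent space at the Borel-fixed point. The second is reduced to $m=3$. We do not treat flag varieties other than projective spaces.

\subsection{Background/motivation}

The closest earlier work is that of Cartwright and Sturmfels \cite{CS} on the multigraded Hilbert scheme of the diagonal in $(\PP^{r-1})^m$. They proved that it has a unique Borel-fixed ideal, which defines the scheme $Z$ of \S\ref{sec:embed}, and that all its ideals are radical. They also analyzed the cases $r=2$ and $r=m=3$; the case $r=2$ of Theorem \ref{thm:smooth} should be credited to them. Faltings \cite{Fa} and Keel and Tevelev \cite{KTe} related degenerations of the diagonal, under the name of Deligne schemes, to Lafforgue's spaces. Lafforgue himself proved that his completion has toric singularities for $m=3$ \cite{La,La2}. What is new here is the comparison of $\cL$ and $\cH$ as schemes, the local structure of $\cH_{r,3}$ for all $r$, and the failure of normality.

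Several of our tools are borrowed. The tensors $p_u$ are multigraded Cayley--Chow forms in the sense of \cite{OT}. Maps from a Hilbert scheme to a product of spaces of multilinear forms are used in \cite{GG} to identify the Hilbert quotient of $(\PP^1)^n$. The minors $\Delta_u$ below are the coordinates of Fock and Goncharov \cite{FG}, and their ratios around rhombi appear in \cite{GS}. The paths in \S\ref{sec:semigroup} resemble the gentle loops of \cite{KTW}.

\subsection*{Outline}
Section \ref{sec:notation} fixes notation and recalls Lafforgue's construction. Theorem \ref{thm:embed} is proved in \S\ref{sec:embed}. In \S\ref{sec:chart} we introduce the chart $U$ and prove Theorem \ref{thm:compare}(2). The case $m=3$ occupies \S\ref{sec:three} and \S\ref{sec:semigroup}, and \S\ref{sec:smooth} contains the proof of Theorem \ref{thm:smooth}.

\section{Notation}\label{sec:notation}

\subsection{Indexing sets}
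Let $S_d$ be the set of $u\in\ZZ_{\ge0}^m$ with $\sum u_s=d$, so that $S=S_r$. The unit vectors of $\ZZ^m$ are $\ep_1,\dots,\ep_m$, and those of $V$ are $e_1,\dots,e_r$. We write $[u]$ for the basis vector of $\ZZ^S$ indexed by $u$, and we extend functions on $S$ linearly to $\ZZ^S$. Let
\[M=\Big\{\sum\mu_u[u]\in\ZZ^S:\ \sum\mu_uu=0\Big\}.\]

\subsection{Minors}
Put $\Gamma=\GL_r^m$. Let $B\subseteq\Gamma$ be the group of upper triangular tuples and $N\subseteq\Gamma$ the group of lower unitriangular tuples. The rows of $g_s$ are denoted by $a^s_1,\dots,a^s_r$.

A \emph{minor of type $u$} is the determinant of $r$ rows, of which $u_s$ are taken from $g_s$ for each $s$. These minors are the coordinates of $p_u(g)$. At least one of them is nonzero, because the rows of each $g_s$ form a basis. The minor that uses the first $u_s$ rows of each $g_s$ is denoted by $\Delta_u$. It is the coefficient in $p_u(g)$ of
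\[o_u=\bigotimes_s e_1\wedge\dots\wedge e_{u_s}.\]
The $\Delta_u$ are distinct irreducible polynomials in the entries of $g$. For $\mu\in\ZZ^S$ put $\Delta^\mu=\prod\Delta_u^{\mu_u}$. The point $o=([o_u])$ is the only $B$-fixed point of $\bP$.

\subsection{Lafforgue's construction}\label{sec:Laf}
We recall the definition from \cite{La,La2}. Consider the convex piecewise affine functions on the simplex spanned by $S$ whose domains of affinity are base polytopes of integer polymatroids. Restrict them to $S$ and take them modulo affine functions. Grouped according to their domains of affinity, they form a fan in $\Hom(M,\RR)$. Let $\cA$ be the corresponding normal toric variety. Its torus $\Spec k[M]$ is a quotient of $\GG_m^S$.

The group $\GG_m^S$ acts freely on $\cA\times\prod_u(\Lambda_u\setminus0)$ by $\lambda\cdot(y,(c_u))=(\lambda y,(\lambda_u^{-1}c_u))$. The quotient is a bundle over $\bP$ with fiber $\cA$. The map $g\mapsto(1,p(g))$ embeds $G^m/G$ in this bundle, and $\cL$ is the closure of the image.

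For $m=3$ the polytopes in question are the convex unions of unit triangles. The fan then consists of the faces of the single cone $\{h:h(\rho_e)\ge0\text{ for all }e\}$, and so
\begin{equation}\label{eq:A3}
\cA=\Spec k[M\cap\RR_{\ge0}Q]\qquad(m=3).
\end{equation}

\section{Proof of Theorem \ref{thm:embed}}\label{sec:embed}

For $c=([c_u])\in\bP$, let $Y(c)\subseteq X^m$ be the subscheme defined by the equations $c_u\wedge x=0$, $u\in S$. Let $F\subseteq\bP$ be the closure of the $\Gamma$-orbit formed by the points $[p(g)]=([p_u(g)])$. We will show that $c\mapsto Y(c)$ is an isomorphism from $F$ to $\cH$.

We write $P_Y$ for the Hilbert polynomial of $Y$ with respect to $\cO(1,\dots,1)$, and we compare polynomials by their values at large integers.

\subsection{The Borel-fixed subscheme}
Let $X_j=\PP\langle e_1,\dots,e_{j+1}\rangle$, and give
\[Z=\bigcup_{w\in S_{r-1}}X_{w_1}\times\dots\times X_{w_m}\]
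its reduced structure.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $Y_g\subseteq Y([p(g)])$ for every $g\in\Gamma$.
\item $Y(o)=Z$.
\item Every $B$-fixed point of $\cH$ is a subscheme containing $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x_s=g_sv$, regarded as a vector in the $s$-th summand of $V^{\oplus m}$. Then $p(g)\wedge(x_1+\dots+x_m)=0$. Wedging with $x_2\wedge\dots\wedge x_m$ gives $p(g)\wedge x_1\wedge\dots\wedge x_m=0$. The homogeneous components of this equation are $p_u(g)\wedge x=0$.

(2) Up to sign, the coordinates of $o_u\wedge x$ are the monomials $\prod_sx_{s,l_s}$ with $l_s>u_s$ for all $s$. They are squarefree, so $Y(o)$ is reduced. Given a point $x$, let $w_s$ be least with $x_s\in X_{w_s}$. One of the monomials is nonzero at $x$ exactly when $u\le w$ for some $u\in S$, that is, when $\sum w_s\ge r$.

(3) Such a subscheme has the dimension $r-1$ and the cycle class of the diagonal, namely $\sum_{w\in S_{r-1}}[\prod X_{w_s}]$. Its components are $B$-stable, so they are products of the $X_j$. The classes of these products are linearly independent. Hence every component of $Z$ occurs.
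\end{proof}

\subsection{Flatness}

\begin{lem}\label{lem:flat}
The subschemes $Y(c)$ form a flat family over $F$, and $Y([p(g)])=Y_g$. The only $B$-fixed point of $\cH$ is $Z$.
\end{lem}

\begin{proof}
The part of multidegree $(t,\dots,t)$ of the ideal generated by the equations of $Y(c)$ is the image of a map of vector bundles on $\bP$. Its codimension is therefore upper semicontinuous in $c$, and it is $\Gamma$-invariant. It follows that $P_{Y(c)}\le P_{Y(c')}$ whenever $c'$ lies in the closure of the orbit of $c$.

By Borel's fixed point theorem, $o$ lies in the closure of every orbit in $\bP$, and $\cH$ has a $B$-fixed point. Let $Y'$ be any such point and let $c\in F$. Using Lemma \ref{lem:basic} we get
\[P_Z\le P_{Y'}=P_{Y_g}\le P_{Y([p(g)])}\le P_{Y(c)}\le P_{Y(o)}=P_Z.\]
So all these polynomials coincide. A projective family with constant Hilbert polynomial over an integral base is flat. The inclusions $Z\subseteq Y'$ and $Y_g\subseteq Y([p(g)])$ are equalities, since the two sides have the same Hilbert polynomial.
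\end{proof}

We obtain a surjective morphism $\varphi:F\to\cH$ with $\varphi(c)=Y(c)$.

\subsection{The inverse morphism}
For $Y\in\cH$ and $u\in S$, let $K_u(Y)$ be the space of $c_u\in\Lambda_u$ such that $c_u\wedge x$ vanishes on $Y$.

\begin{lem}\label{lem:kernel}
The spaces $K_u(Y)$ are the fibers of a line subbundle of $\Lambda_u\otimes\cO_\cH$.
\end{lem}

\begin{proof}
Let $q$ be the projection from the universal subscheme to $\cH$. Choose $t$ so large that $\mathcal E=q_*\cO(t+1,\dots,t+1)$ is locally free and commutes with base change. A section vanishes on $Y$ if and only if its products with all forms of multidegree $(t,\dots,t)$ do. Thus $K_u(Y)$ is the kernel at $Y$ of a map of vector bundles
\[\Lambda_u\otimes\cO_\cH\to\Hom\Big(H^0(X^m,\cO(t,\dots,t)),\ \bigotimes_s\wedge^{u_s+1}V\Big)\otimes\mathcal E.\]
As $\cH$ is reduced, it suffices to show that this kernel always has dimension one.

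The kernel is nonzero because $c_u\in K_u(Y(c))$. Its dimension is upper semicontinuous and $\Gamma$-invariant, so by Lemma \ref{lem:flat} it is at most $\dim K_u(Z)$. The space $K_u(Z)$ is stable under the diagonal torus, and is therefore spanned by some of the basis tensors $e_{I_1}\otimes\dots\otimes e_{I_m}$.

Consider a basis tensor other than $o_u$. Then every $u_s$ is less than $r$. Let $l_s$ be the least index not in $I_s$. We have $l_s-1\le u_s$ for all $s$, with at least one strict inequality, so $x=(e_{l_1},\dots,e_{l_m})$ is a point of $Z$. The wedge of the tensor with this $x$ is nonzero. Hence $K_u(Z)=k\,o_u$.
\end{proof}

The line bundles $K_u$ define a morphism $\psi:\cH\to\bP$. The composite $\psi\varphi$ agrees with the inclusion of $F$ on closed points, hence as a morphism. So $\varphi$ is a closed embedding. It is also surjective and $\cH$ is reduced, so it is an isomorphism. This proves Theorem \ref{thm:embed}.\hfill$\Box$

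\section{The chart at the Borel-fixed point}\label{sec:chart}

From now on we identify $\cH$ with $F$. Let $U\subseteq\cH$ be the affine open set on which the coefficient of $o_u$ in $c_u$ is nonzero for every $u$. Its translates cover $\cH$, since $o$ lies in every orbit closure. The ring $R=k[U]$ is the subring of $k(\Gamma)$ generated by the quotients
\[(\text{minor of type }u)/\Delta_u,\qquad u\in S.\]
We trivialize the bundle of \S\ref{sec:Laf} over $U$ by scaling the coefficient of each $o_u$ to $1$. Then $\pi^{-1}(U)$ is the closure in $U\times\cA$ of the graph of $g\mapsto(\Delta_u(g))$.

\subsection{Splitting off the unipotent group}
For $w\in S_{r-1}$ and $1\le s\le m$, let $\phi^s_w$ be the linear form on row vectors, with coefficients in $k(\Gamma)$, such that
\[\phi^s_w(a^t_j)=0\quad\text{for all $t$ and all }j\le w_t,\qquad \phi^s_w(a^s_{w_s+1})=1.\]
By Cramer's rule, $\phi^s_w(a^s_l)\in R$ for every $l$, and
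\begin{equation}\label{eq:change}
\phi^t_w=\pm\frac{\Delta_{w+\ep_s}}{\Delta_{w+\ep_t}}\,\phi^s_w.
\end{equation}
Let $s'$ be the successor of $s$ modulo $m$. Define lower unitriangular matrices $n^1,\dots,n^m$ over $R$ by
\[n^s_{li}=\phi^s_{(i-1)\ep_s+(r-i)\ep_{s'}}(a^s_l).\]

\begin{lem}\label{lem:split}
The ring $R$ is a polynomial ring over $R^N$ in the $m\binom r2$ variables $n^s_{li}$, $l>i$.
\end{lem}

\begin{proof}
The group $N$ acts by adding to each row multiples of earlier rows of the same matrix. It fixes every $\Delta_u$, so it preserves $U$. It also fixes every form $\phi^s_w$. Hence $n=(n^s):U\to N$ is equivariant for left multiplication, and the action map $N\times n^{-1}(1)\to U$ is an isomorphism.
\end{proof}

\subsection{The grading}
Let $\lambda(t)\in\Gamma$ multiply the $l$-th row of each $g_s$ by $t^l$. This defines a grading of $R$ in which every nonconstant generator has positive degree. Thus $\lambda(t)y\to o$ as $t\to0$ for every $y\in U$. The minor $\Delta_u$ has degree
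\[h_0(u)=\sum_s\binom{u_s+1}{2}.\]

\subsection{Proof of Theorem \ref{thm:compare}(2)}
Extend $h_0$ to the simplex by interpolating each summand linearly between consecutive integers. The result is convex. Its domains of affinity are the slices of the simplex by unit cubes. These are translates of hypersimplices, hence base polytopes of polymatroids. So $h_0$ lies in the relative interior of a cone $\sigma$ of the fan of $\cA$.

Suppose that $m\ge4$. Choose $v\in S_{r-2}$ and put
\[\mu=[v+\ep_1+\ep_2]+[v+\ep_3+\ep_4]-[v+\ep_1+\ep_3]-[v+\ep_2+\ep_4]\in M.\]
These four points lie in one unit cube, so $\mu$ vanishes on $\sigma$. Hence $\mu$ is a unit on the affine chart of $\cA$ given by $\sigma$.

Let $g$ be any element of $\Gamma$ with all $\Delta_u(g)\ne0$. The image of $\lambda(t)g$ in $\cA$ is $(t^{h_0(u)}\Delta_u(g))$, which has a limit in this chart. So $\lambda(t)g$ converges in $\cL$ to a point of $\pi^{-1}(o)$, and the value of $\mu$ at this point is $\Delta^\mu(g)$. The function $\Delta^\mu$ is not constant. Therefore $\pi^{-1}(o)$ is infinite.\hfill$\Box$

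\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Throughout this section $m=3$.

\subsection{Rhombi}
The elements $\rho_e$ of \S\ref{sec:intro3} are
\[\rho_s(v)=[v+2\ep_s]+[v+\ep_t+\ep_{t'}]-[v+\ep_s+\ep_t]-[v+\ep_s+\ep_{t'}],\]
where $v\in S_{r-2}$ and $\{s,t,t'\}=\{1,2,3\}$. They lie in $M$. Passing from one unit triangle to the next, we see that $\ZZ^S/\ZZ Q$ is generated by the three vertices of any one triangle. This group surjects onto $\ZZ^S/M$, which is free of rank three. Hence $\ZZ Q=M$, and \eqref{eq:A3} reads $\cA=\Spec k[\ov Q]$.

For $u\in S$ with $u_t\ge1$ put
\[\delta_{st}(u)=[u+\ep_s-\ep_t]-[u],\]
so that $\delta_{tt}(u)=0$. For distinct $s,t,t'$, expanding both sides gives the following identities whenever their left sides are defined:
\begin{align}
\delta_{st}(u)+\delta_{ts}(u)&=\rho_s(u-\ep_s-\ep_t)+\rho_t(u-\ep_s-\ep_t),\label{eq:two}\\
\delta_{st}(u)+\delta_{tt'}(u)&=\delta_{st'}(u)+\rho_t(u-\ep_t-\ep_{t'}).\label{eq:three}
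\end{align}
Consequently the sum of the $\delta_{st}(u)$ around any directed cycle in $\{s:u_s\ge1\}$ belongs to $Q$.

\subsection{Generators of the chart}
Let $A\subseteq k(\Gamma)$ be the $k$-algebra generated by the $\Delta^{\rho_e}$ and the $n^s_{li}$. We will prove that $A=R$.

\begin{lem}\label{lem:phi}
We have $A\subseteq R$, and $\phi^s_w(a^s_l)\in A$ for all $s,w,l$.
\end{lem}

\begin{proof}
Let $v\in S_{r-2}$ and $\{s,t,t'\}=\{1,2,3\}$. We claim that
\begin{equation}\label{eq:plucker}
\phi^s_{v+\ep_t}-\phi^s_{v+\ep_{t'}}=\pm\Delta^{\rho_s(v)}\,\phi^s_{v+\ep_s}.
\end{equation}
Work modulo the first $v_j$ rows of $g_j$, for $j=1,2,3$. The quotient is a plane. Let $\alpha,\alpha',\beta,\gamma$ be the images in it of $a^s_{v_s+1}$, $a^s_{v_s+2}$, $a^t_{v_t+1}$ and $a^{t'}_{v_{t'}+1}$. Writing brackets for $2\times2$ determinants, the claim becomes
\[\frac{[\beta y]}{[\beta\alpha]}-\frac{[\gamma y]}{[\gamma\alpha]}=\pm\frac{[\alpha\alpha'][\beta\gamma]}{[\alpha\beta][\alpha\gamma]}\cdot\frac{[\alpha y]}{[\alpha\alpha']}.\]
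This is the three-term Pl\"ucker relation.

Evaluating \eqref{eq:plucker} at $a^s_{v_s+2}$ shows that $\Delta^{\rho_s(v)}\in R$. Hence $A\subseteq R$.

For the second assertion take $t=s'$ and use induction on $w_{t'}$. If $w_{t'}=0$, then $\phi^s_w(a^s_l)$ is an entry of $n^s$. Otherwise write $w=v+\ep_{t'}$. Then \eqref{eq:plucker} expresses $\phi^s_w$ as an $A$-linear combination of two forms covered by the inductive hypothesis.
\end{proof}

Fix $u\in S$. The rows $a^t_j$ with $j\le u_t$ form a basis over $k(\Gamma)$. Let $\theta^t_j$ be the dual basis.

\begin{lem}\label{lem:theta}
We have $\theta^t_j(a^s_l)\in A\cdot\Delta^{\delta_{st}(u)}$ for all $s,l$ and all $j\le u_t$.
\end{lem}

\begin{proof}
Fix $t$ and $s\ne t$. For $0\le i<u_t$ put
\[u^i=u+i(\ep_s-\ep_t),\qquad w^i=u^i-\ep_t\in S_{r-1}.\]
The form $\phi^t_{w^i}$ kills the basis vectors taken from the two matrices other than $g_t$. It also kills $a^t_j$ for $j<u_t-i$, and it takes the value $1$ on $a^t_{u_t-i}$. By Lemma \ref{lem:phi}, its values on all rows of $g_t$ lie in $A$. Inverting a unitriangular matrix, we find that each $\theta^t_j$ is an $A$-linear combination of the $\phi^t_{w^i}$. In particular $\theta^t_j(a^t_l)\in A$, which is the assertion for the rows of $g_t$.

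By \eqref{eq:change} and Lemma \ref{lem:phi},
\[\phi^t_{w^i}(a^s_l)=\pm\Delta^{\delta_{st}(u^i)}\phi^s_{w^i}(a^s_l)\in A\cdot\Delta^{\delta_{st}(u^i)}.\]
For $1\le i<u_t$, equation \eqref{eq:two} gives
\[\delta_{st}(u^i)-\delta_{st}(u^{i-1})=\delta_{st}(u^i)+\delta_{ts}(u^i)\in Q.\]
Hence $\delta_{st}(u^i)\in\delta_{st}(u)+Q$ for all $i$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:AR}
$A=R$.
\end{prop}

\begin{proof}
A minor of type $u$ divided by $\Delta_u$ is the determinant of the matrix $(\theta^t_j(a^s_l))$, where $a^s_l$ runs over the rows of the minor. Consider one term of this determinant. Let $\nu_{st}$ be the number of its factors whose row comes from $g_s$ and whose form is one of the $\theta^t_j$. By Lemma \ref{lem:theta}, the term lies in $A\cdot\Delta^\mu$ with $\mu=\sum\nu_{st}\delta_{st}(u)$.

Both $\sum_t\nu_{st}$ and $\sum_t\nu_{ts}$ equal $u_s$. So the directed multigraph with $\nu_{st}$ arrows from $s$ to $t$ is an edge-disjoint union of directed cycles in $\{s:u_s\ge1\}$. By \eqref{eq:two} and \eqref{eq:three} we get $\mu\in Q$. Thus every generator of $R$ lies in $A$.
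\end{proof}

\subsection{The two charts}
The functions $\Delta^{\rho_e}$ are $N$-invariant. By Lemma \ref{lem:split} and Proposition \ref{prop:AR} they generate $R^N$, as one sees by setting $n=1$. So $\mu\mapsto\Delta^\mu$ defines a surjection of domains $k[Q]\to R^N$. The dimensions are
\[\dim R^N=2(r^2-1)-3\binom r2=\binom{r+2}2-3=\operatorname{rank}M=\dim k[Q].\]
The surjection is therefore an isomorphism, and Lemma \ref{lem:split} gives the stated description of $U$.

The open set $\pi^{-1}(U)$ is the closure of a graph in the affine variety $U\times\Spec k[\ov Q]$. Its coordinate ring is thus the subring of $k(\Gamma)$ generated by $R$ and the $\Delta^\mu$ with $\mu\in\ov Q$. Since $k[\ov Q]$ lies in the fraction field of $k[Q]=R^N$, this subring is the polynomial ring over $k[\ov Q]$ in the variables $n^s_{li}$. This proves Theorem \ref{thm:three}.\hfill$\Box$

\section{Proof of Proposition \ref{prop:semigroup}}\label{sec:semigroup}

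\subsection{Small rank}
For $r=2$ there are three rhombi, and they form a basis of $M$. So $k[Q]$ is a polynomial ring.

For $r=3$ there are three corner rhombi, each containing a vertex that lies in no other rhombus. They contribute three polynomial variables to $k[Q]$. The other six rhombi correspond to the edges at the central vertex. Call the associated monomials $l_1,\dots,l_6$, in cyclic order. They satisfy $l_il_{i+1}=l_{i+3}l_{i+4}$, with indices modulo $6$. Equivalently, the matrix
\[\begin{pmatrix}l_1&l_3&l_5\\ l_4&l_6&l_2\end{pmatrix}\]
has rank one. The $l_i$ generate a domain of dimension $7-3=4$, which must therefore be the coordinate ring of the cone over the Segre variety $\PP^1\times\PP^2$. This ring is normal, so $Q=\ov Q$.

\subsection{Balanced weightings}
Use the coordinates $(p,q)=(u_1-3,u_2-3)$. The triangle becomes
\[p\ge-3,\qquad q\ge-3,\qquad p+q\le r-6,\]
and the edges have directions $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$.

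Let $K$ be an abelian group, and let $\beta$ assign an element of $K$ to each interior edge. Call $\beta$ \emph{balanced} if at every interior vertex
\[\sum_e\beta(e)\otimes d_e=0\quad\text{in }K\otimes\ZZ^2.\]
Here the sum runs over the six edges at the vertex, and $d_e$ is the edge vector pointing away from it.

\begin{lem}\label{lem:balanced}
A weighting $\beta$ is balanced if and only if there is a function $f:S\to K$ with $\beta(e)=f(\rho_e)$ for all $e$.
\end{lem}

\begin{proof}
A function $f$ determines an affine function $\ZZ^2\to K$ on each unit triangle. When we cross an edge $e$, this function changes by $f(\rho_e)\,\ell_e$. Here $\ell_e$ is the integral affine function that vanishes on $e$ and equals $1$ at the new vertex. The changes around an interior vertex add up to zero exactly when the weighting is balanced there. This proves one implication.

Conversely, given a balanced $\beta$, start with the zero function on one triangle and propagate it across the edges by this rule. The result is well defined because the big triangle is simply connected.
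\end{proof}

\subsection{A figure eight}
Let $r\ge10$. Let $C_+$ be the boundary of the pentagon with successive vertices
\[(0,0),\quad(2,0),\quad(2,1),\quad(1,2),\quad(0,2),\]
and let $C_-=-C_+$. The two paths meet only at the origin, and all their lattice points are interior vertices of the triangle. Consider also the seven lines
\[p=\pm1,\qquad q=\pm1,\qquad p+q=0,\qquad p+q=\pm2.\]
No edge of $C_\pm$ lies on one of them. Each lattice point of $C_\pm$ lies on exactly one of them. For $C_+$, the table lists this line and the sum of the two edge vectors of $C_+$ at the point.
\[
\begin{array}{c|ccccccc}
\text{point}&(0,0)&(1,0)&(2,0)&(2,1)&(1,2)&(0,2)&(0,1)\\ \hline
\text{line}&p+q=0&p=1&p+q=2&q=1&p=1&p+q=2&q=1\\
\text{sum}&(1,1)&(0,0)&(-1,1)&(-1,0)&(0,-1)&(1,-1)&(0,0)
\end{array}
\]
Away from the origin, the sum is parallel to the line. The data for $C_-$ are obtained by changing signs.

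Call an edge a \emph{wall} if it lies on $C_+$, on $C_-$ or on one of the seven lines. Let $Q'\subseteq Q$ be the semigroup generated by the $\rho_e$ for which $e$ is not a wall. Choose an edge $e_+$ of $C_+$ and an edge $e_-$ of $C_-$, and put
\[\tau=\rho_{e_+}-\rho_{e_-}\in M.\]

\subsubsection*{Claim 1: some $h:S\to\ZZ$ has $h(\rho_e)>0$ on the walls and $h(\rho_e)=0$ on all other edges}
Give weight $1$ to the edges of $C_+$ and $C_-$. This weighting is balanced at the origin. At any other point of $C_\pm$, the failure of balancing is an integer multiple of the direction of the line through that point. We correct it by letting the weights along that line jump at the point. Adding a large constant along each of the seven lines preserves balancing and makes their weights positive. Now apply Lemma \ref{lem:balanced}.

\subsubsection*{Claim 2: some $\eta:S\to\ZZ/2$ vanishes on $Q'$ and has $\eta(\tau)=1$}
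Give weight $1$ to the edges of $C_+$ and weight $0$ to those of $C_-$. Correct along the seven lines as before. This is now possible at the origin as well, because $(1,1)\equiv(1,-1)$ modulo $2$. Apply Lemma \ref{lem:balanced} again.

\subsubsection*{Claim 3: $2\tau\in\ZZ Q'$}
Let $\beta(e)$ be the class of $\rho_e$ in $K=\ZZ^S/\ZZ Q'$. By Lemma \ref{lem:balanced}, $\beta$ is balanced, and it vanishes off the walls.

At a point of $C_\pm$ other than the origin, apply to the balancing condition the function $p$, $q$ or $p+q$ that is constant on the line through the point. This function takes the values $1$ and $-1$ on the two edge vectors of $C_\pm$. So these two edges have the same weight, and $\beta$ is constant on each of $C_+$ and $C_-$. At the origin, applying $p+q$ gives $2\beta(e_+)-2\beta(e_-)=0$. This proves the claim.

\medskip
To finish, put
\[\mu=\tau+j\sum_{e\text{ not a wall}}\rho_e.\]
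By Claim 3 we have $2\mu\in Q'$ for large $j$. Then $\mu\in\ov Q$ and $h(\mu)=0$. If $\mu$ were in $Q$, then Claim 1 would force $\mu\in Q'$, and so $\eta(\mu)=0$. But $\eta(\mu)=\eta(\tau)=1$ by Claim 2. Hence $Q\ne\ov Q$.\hfill$\Box$

\begin{remark}
If $k$ does not have characteristic $2$, then $\pi:\cL_{r,3}\to\cH_{r,3}$ is not even injective for $r\ge10$. Define two points of $\Spec k[\ov Q]$ by sending $\nu\in\ov Q$ to $0$ when $h(\nu)>0$, and otherwise to $1$ and to $(-1)^{\eta(\nu)}$ respectively. They agree on $Q$ and differ at $\mu$.
\end{remark}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

\subsection{The tangent space}

\begin{lem}\label{lem:tangent}
$\dim T_o\cH\ge m(m-1)\binom r2$.
\end{lem}

\begin{proof}
Let $\mathfrak m\subseteq R$ be the ideal of $o$, which is spanned by the homogeneous elements of positive degree. The part of $R$ of degree one injects into $\mathfrak m/\mathfrak m^2$. It contains the functions
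\[\xi^s_w=\phi^s_w(a^s_{w_s+2}),\qquad w\in S_{r-1},\quad w_s\le r-2.\]

These functions are linearly independent. Indeed, those with different $s$ have different weights under the diagonal torus of $\Gamma$. For fixed $s$, the function $\xi^s_w$ is a quotient of two different minors, with denominator $\Delta_{w+\ep_s}$. These denominators are distinct irreducible polynomials.

For fixed $s$ and $1\le d\le r-1$, the number of $w\in S_{r-1}$ with $w_s=r-1-d$ is
\[\binom{d+m-2}{m-2}\ge1+d(m-2).\]
So each $s$ contributes at least $(r-1)+(m-2)\binom r2$ independent elements of degree one.

By Lemma \ref{lem:split}, the $n^s_{li}$ with $l>i$ are independent in $\mathfrak m/\mathfrak m^2$. The function $n^s_{li}$ has degree $l-i$, so for each $s$ there are $\binom r2-(r-1)$ of them of degree at least two. Adding the two counts and summing over $s$ gives the bound.
\end{proof}

The bound exceeds $\dim\cH=(m-1)(r^2-1)$ exactly when $(m-2)r>2$. So $\cH$ is singular unless $m=2$ or $(r,m)=(2,3)$. For $m=2$ it is the wonderful completion of $G$ \cite{Br}, which is smooth. For $(r,m)=(2,3)$ it is smooth by Theorem \ref{thm:three}, because $k[Q]$ is then a polynomial ring.

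\subsection{Reduction to $m=3$}
Let $m\ge3$. By Theorem \ref{thm:embed}, keeping only the coordinates $c_u$ with $u_s=0$ for all $s>3$ defines a morphism $\kappa:\cH_{r,m}\to\cH_{r,3}$. The closed embedding
\[X^3\to X^m,\qquad(x_1,x_2,x_3)\mapsto(x_1,x_2,x_3,\dots,x_3)\]
induces a morphism $\iota:\cH_{r,3}\to\cH_{r,m}$. The composite $\kappa\iota$ is the identity on $G^3/G$, and hence everywhere.

Suppose that $\cH_{r,m}$ is normal. Then the dominant morphism $\kappa$ factors through the normalization of $\cH_{r,3}$. The normalization map thus has a section, so it is an isomorphism. For $r\ge10$ this contradicts Theorem \ref{thm:compare}(1).\hfill$\Box$

\end{document}
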